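# The Common Prior Assumption in Robust Mechanism Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** A social choice correspondence is robustly implementable if it can be implemented in Bayesian equilibrium on every type space. We ask whether it is enough to check type spaces with a common prior. It is not, even with two agents, private values, and lotteries over finitely many outcomes. With quasi-linear utility and budget balance, we determine exactly the numbers of agents and payoff types for which it is enough. With three or more agents, even the efficient rule can be implementable under all common priors and fail to be implementable under heterogeneous priors. On convex domains, by contrast, common priors alone force ex post incentive compatibility.

## 1. Introduction

A mechanism designer who does not know what the agents believe may want her goal to be attainable whatever they believe. She must then decide which beliefs to take seriously. She might allow every type space, or only those in which beliefs derive from a common prior. Both approaches are used, and it seems important to know whether they lead to the same conclusions.

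Bergemann and Morris [1] compare these two requirements with a third, ex post implementability. They prove that all three coincide in "separable" environments, such as those in which the designer's goal is single-valued. They also show that, outside separable environments, implementability on all type spaces can be strictly weaker than ex post implementability. Their results do not say whether implementability on all common prior type spaces is strictly weaker again. To our knowledge this has remained open, both in general and in their leading non-separable case, quasi-linear utility with budget balance. This paper answers both questions.

An informal example shows why a common prior might help. One of two decisions, $A$ and $B$, is correct. Agents 1 and 2 want the correct decision. Agent 3 knows which it is, but prefers the other one. Agent 1 can leave and collect the payoff that $A$ would have given him, and agent 2 can leave and collect the payoff that $B$ would have given her. The designer wants both to stay. Under a common prior she can ignore agent 3 and take the decision that is best given the pooled information of agents 1 and 2. Now suppose that agent 1 is sure that $A$ is correct and agent 2 is sure that $B$ is. Both stay only if the decision follows agent 3's report, and then agent 3 lies.

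This example uses an informed third party and has no money. One might expect the effect to vanish with two agents, or with transfers, which can exploit disagreement through bets. Our first result shows that it arises with two agents. Our second shows that, with transfers, only common priors with strong independence properties can prevent implementation. We use this to classify the budget-balanced case. The common prior assumption is without loss of generality exactly when there are two agents, or some agent has only one payoff type, or at most one agent has more than two. We then show that the assumption can matter for the efficient rule with private values, and that it does not matter on convex domains.

Section 2 gives definitions, and Section 3 the two-agent example. Section 4 characterizes implementability under common priors when there are transfers. Sections 5 and 6 treat budget balance on finite and on convex domains. Section 7 discusses related work, and Section 8 open questions. Longer proofs are in the appendices.

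## 2. Definitions

There are $n\ge2$ agents. Agent $i$ has a set $\Theta_i$ of payoff types, which is finite except in Section 6, and $\Theta=\prod_i\Theta_i$. The set $Y$ of outcomes is a convex subset of a Euclidean space, and the utility $u_i(y,\theta)$ is affine in $y$. Values are "private" if $u_i$ depends on $\theta$ only through $\theta_i$. A social choice correspondence $F$ assigns to each $\theta$ a non-empty polyhedron $F(\theta)\subseteq Y$.

**Definition 1.** A "type space" consists of finite sets $T_i$ and, for each $t_i\in T_i$, a payoff type $\hat\theta_i(t_i)$ and a belief $\pi_i(\cdot|t_i)\in\Delta(T_{-i})$. It has "common prior" $p\in\Delta(T)$ if every marginal $p_i(t_i)$ is positive and $\pi_i(t_{-i}|t_i)=p(t)/p_i(t_i)$.

A "selection" is a map $f:T\to Y$ with $f(t)\in F(\hat\theta(t))$ for all $t\in T$. The gain of type $t_i$ from reporting $t_i'$ is
$$G_i(t_i,t_i';f)=\sum_{t_{-i}}\pi_i(t_{-i}|t_i)\big[u_i(f(t_i',t_{-i}),\hat\theta(t))-u_i(f(t),\hat\theta(t))\big].$$

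**Definition 2.** $F$ is "implementable" on a type space if, for some selection, no gain is positive. It is "robustly implementable" if it is implementable on every type space. It is "CP-implementable" if it is implementable on every type space with a common prior.

As in [1], the selection may depend on the type space, and other equilibria are ignored. $F$ is "ex post implementable" if some $f:\Theta\to Y$ with $f(\theta)\in F(\theta)$ satisfies $u_i(f(\theta),\theta)\ge u_i(f(b,\theta_{-i}),\theta)$ for all $i$, $\theta$ and $b\in\Theta_i$. Ex post implementability implies robust implementability, which implies CP-implementability.

Fix a type space with common prior $p$. A "deviation plan" $P$ consists of a stochastic matrix $P_i$ on $T_i$ for each agent. Draw $t$ from $p$ and $t_i'$ from $P_i(t_i,\cdot)$, and define the total gain
$$\Gamma(P,f)=\sum_i E\big[u_i(f(t_i',t_{-i}),\hat\theta(t))-u_i(f(t),\hat\theta(t))\big].$$

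**Lemma 1.** *$F$ is not implementable on this type space if and only if some plan $P$ has $\Gamma(P,f)>0$ for every selection $f$. The plan can be chosen to use no misreport that is unprofitable under all selections.*

*Proof.* We have $\Gamma(P,f)=\sum_i\sum_{t_i,t_i'}p_i(t_i)P_i(t_i,t_i')G_i(t_i,t_i';f)$, which gives the "if" part. Conversely, delete the constraints that all selections satisfy. The selections form a polyhedron and the gains are affine in $f$. By Farkas' lemma, some combination of the remaining gains, with weights $\lambda_i(t_i,t_i')\ge0$, is positive for all selections. For $t_i'\ne t_i$ set $P_i(t_i,t_i')=\varepsilon\lambda_i(t_i,t_i')/p_i(t_i)$ with $\varepsilon>0$ small, and put the remaining probability on the diagonal. ∎

## 3. An Example

There are two agents, and $\Theta_1=\Theta_2=\{0,1,2\}$. We write $j$ for the agent other than $i$. Let $H=\{1,2,3,4\}^4$, with elements $h=(h_1^1,h_1^2,h_2^1,h_2^2)$. The pure outcomes are a default $o$ and the pairs $(x,h)\in\{1,2\}^2\times H$, and $Y$ is the set of lotteries over them. If some $\theta_i=0$, then $F(\theta)=\{o\}$. Otherwise $F(\theta)$ consists of all lotteries over $\{\theta\}\times H$.

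At $x\in\{1,2\}^2$, agent 1 is "heavy" if $x_1\ne x_2$, and agent 2 is heavy if $x_1=x_2$. The other agent is "light." Let $w_i(x)$ be 5 for the heavy agent and 1 for the light agent. Define
$$r_i(x,h)=\begin{cases}-\mathbf 1\{h_i^{x_i}\ge h_j^{x_j}\}&\text{if $i$ is heavy,}\\ +\mathbf 1\{h_i^{x_i}\ge h_j^{x_j}\}&\text{if $i$ is light,}\end{cases}\qquad s_x(h)=\sum_i w_i(x)\,r_i(x,h).$$
Writing $21$ for $(2,1)$, and so on, set
$$e_1(21,h)=\tfrac15s_{11}(h),\qquad e_1(22,h)=s_{12}(h),\qquad e_2(22,h)=\tfrac15\big(s_{11}(h)+s_{21}(h)\big).$$
All other $e_i(x,h)$ are zero. Note that $e_i(x,h)$ never depends on $h_i^{x_i}$.

Payoff type 0 is indifferent among all outcomes. The other utilities of agent $i$ are in the following table, where $x^+$ is $x$ with $x_i$ replaced by 2.

| | $o$ | $(x,h)$ with $x_i=1$ | $(x,h)$ with $x_i=2$ |
|---|---|---|---|
| $\theta_i=1$ | $0$ | $r_i(x,h)$ | $-6$ |
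| $\theta_i=2$ | $-6$ | $e_i(x^+,h)$ | $r_i(x,h)+e_i(x,h)$ |

**Theorem 1.** *This correspondence is CP-implementable but not robustly implementable. Hence, for every $n\ge2$, the two properties differ in some environment with private values and lotteries over finitely many outcomes.*

We show here why $F$ is not robustly implementable. The number $s_x(h)$ equals 1 if the light agent's coordinate is strictly larger than the heavy agent's, and it is $-4$ or $-5$ otherwise. The four numbers $s_x(h)$ cannot all equal 1, because this would require $h_1^1>h_2^1>h_1^2>h_2^2>h_1^1$. Therefore
$$s_{11}(h)+s_{21}(h)+s_{12}(h)+s_{22}(h)\le-1\quad\text{for all }h.\tag{1}$$

Let $T_i=\Theta_i$. Types 1 and 2 of agent $i$ assign probability $w_i(\theta)/6$ to each $\theta_j\in\{1,2\}$, and type 0 has any belief. Thus agent 1 thinks it likely that the types differ, while agent 2 thinks it likely that they agree. Fix a selection $f$, and let $s_x[\theta]$ be the expectation of $s_x$ under $f(\theta)$.

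For each agent and each $a\in\{1,2\}$, take type $a$'s expected utility from truth-telling minus that from reporting $a-1$. Multiply these four differences by 6 and add them. The four profiles contribute:
$$\begin{aligned}11:&\quad s_{11}[11],\\ 21:&\quad s_{21}[21]+s_{11}[21]-s_{11}[11],\\ 12:&\quad s_{12}[12],\\ 22:&\quad \textstyle\sum_x s_x[22]-s_{12}[12]-s_{11}[21]-s_{21}[21].\end{aligned}$$
The total is $\sum_xs_x[22]$, which is at most $-1$ by (1). So some type gains by misreporting.

Appendix A proves CP-implementability. Given a deviation plan, the designer runs it repeatedly as a Markov chain, and uses $h$ to rank the lengths of time that the agents spend at each payoff type. Whatever one agent then gains by deviating, the other loses. Under a common prior these amounts cancel, because both agents weight a type profile with the same probability.

## 4. Characterization

From now on utility is quasi-linear. An outcome is a lottery over a finite set $X$ of decisions, together with transfers $\tau\in\mathbb R^n$. Agent $i$'s utility from decision $x$ is $v_i(x,\theta)+\tau_i$. For each $\theta$ the designer has a non-empty polytope $\Xi(\theta)\subseteq\Delta(X)$ of acceptable lotteries. Transfers are "unrestricted" if $F(\theta)=\Xi(\theta)\times\mathbb R^n$. They are "balanced" if $F(\theta)=\Xi(\theta)\times\{\tau:\sum_i\tau_i=0\}$.

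**Theorem 2.**

1. *With unrestricted transfers, $F$ is CP-implementable if and only if it is implementable whenever $T_i\subseteq\Theta_i$, each $\hat\theta_i$ is the identity, and types are independent under a common prior.*
2. *With balanced transfers, $F$ is CP-implementable if and only if it is implementable on every common prior type space in which the types of any $n-1$ agents are independent.*

In words, with unrestricted transfers the hardest common priors are the textbook ones, independent priors over payoff types. With a balanced budget, correlation can cause further difficulties, but only correlation that cannot be detected from the types of $n-1$ agents. Heterogeneous beliefs face no such restriction, and the counterexamples in the next section exploit this.

## 5. Budget Balance

Suppose now that transfers are balanced and that $\Xi(\theta)=\{\xi(\theta)\}$ for a decision rule $\xi:\Theta\to X$. We apply the terms of Section 2 directly to $\xi$. Let $m_i=|\Theta_i|$.

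**Theorem 3.** *Fix $n$ and $m_1,\dots,m_n$. CP-implementability implies robust implementability, for all $X$, $v$ and $\xi$, if and only if at least one of the following holds:*

1. *$n=2$;*
2. *$m_i=1$ for some $i$;*
3. *$m_i\ge3$ for at most one $i$.*

*If none of these holds, there is a counterexample with private values.*

In cases (1) and (2), CP-implementability implies ex post implementability. Case (3) is different, because there ex post implementability can be strictly stronger [1]. For this case we construct a single mechanism that works on all type spaces. One agent chooses from a menu of mechanisms that are ex post incentive compatible for the others, and he absorbs the sum of their transfers. His choice depends only on his payoff type and his belief about the others' payoff types. With private values this is a delegation mechanism in the sense of Börgers and Li [3].

The smallest counterexample has three agents, with three, three and two payoff types. It places no welfare requirement on $\xi$, so one may ask whether efficiency closes the gap. It does not.

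**Theorem 4.** *For every $n\ge3$ there is a finite environment with private values in which $\sum_iv_i(x,\theta_i)$ has a unique maximizer $\xi(\theta)$ at every $\theta$, and in which, with balanced transfers, $\xi$ is CP-implementable but not robustly implementable.*

## 6. Convex Domains

We keep balanced transfers and a decision rule $\xi$, but now let $X$ be any set and each $\Theta_i$ a convex subset of a Euclidean space. Type spaces are still finite.

**Theorem 5.** *Suppose that every $v_i$ is bounded and that $v_i(x,\theta)$ is affine in $\theta_i$. Then, for every $n\ge2$, $\xi$ is CP-implementable if and only if it is ex post implementable.*

Thus on these domains the equivalence theorem of [1] survives budget balance, although the environment is not separable. With private values, ex post implementation is dominant strategy implementation. So whenever no efficient, balanced, dominant strategy mechanism exists on such a domain, as in the results of Green and Laffont [12] and Walker [17], there is a finite common prior type space with no efficient, balanced Bayesian mechanism.

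## 7. Related Literature

The closest paper is Bergemann and Morris [1], whose model we use. With budget balance they obtain ex post equivalence when there are two agents, and when every agent has at most two payoff types. They give a three-agent example that is robustly but not ex post implementable. Case (1) of Theorem 3 and Claim C.1 below are theirs, and we include short proofs for completeness.

Two earlier papers find a role for the common prior in other problems. Bergemann and Morris [2] study full implementation, where the difficulty is to exclude unwanted equilibria. Chung and Ely [6] give a foundation for dominant strategy auctions that uses heterogeneous priors, and show that it can fail with common priors. Their designer maximizes expected revenue. Ours must select an acceptable outcome at every profile.

Reading the multipliers of incentive constraints as Markov chains goes back to Hart and Schmeidler [13]. The decomposition into recurrent classes in Appendix B follows Myerson [15]. Brooks and Du [4, 5] use iterated deviations, and gains summed across agents, to bound a mechanism's performance in all equilibria. Appendix A uses a similar device to show that some good equilibrium exists.

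The duality approach to balanced Bayesian mechanisms is developed by d'Aspremont, Crémer and Gérard-Varet [9, 10] and Kosenok and Severinov [14]. These papers, and d'Aspremont and Crémer [8], ask what can be implemented for given beliefs. We fix the goal and vary the beliefs. Theorem 2 is also related to the conditional independence that Farinha Luz [11] uses to study surplus extraction.

Börgers and Li [3] introduce delegation mechanisms as mechanisms that require only first-order beliefs. Crémer and Riordan [7] let one agent with known beliefs balance the budget while the others have dominant strategies. Our proof of case (3) of Theorem 3 uses this structure. What is new is that implementability under common priors supplies the menu. The alternating sum in Appendix E is the familiar test for balanced Groves mechanisms [17].

## 8. Discussion

We have considered finite type spaces, and we have imposed neither participation constraints nor bounds on transfers. Theorem 1 has a compact outcome set. For the counterexamples in Theorems 3 and 4, we do not know whether one bound on transfers can serve all common priors.

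The environments in Theorem 4 are large and built for the purpose. By Theorem 5, no such example exists on a convex domain with bounded affine utilities. It would be interesting to know whether one exists among standard allocation problems with discrete values.

## Appendix A. Proof of Theorem 1

It remains to prove CP-implementability. Suppose that $F$ is not implementable on some common prior type space.

At profiles in $\{1,2\}^2$, truthful payoffs are at least $-6$. Against an opponent of payoff type 0, every report yields $o$. Hence, under any selection, payoff type 1 cannot gain by imitating payoff type 2, payoff type 2 cannot gain by imitating payoff type 0, and payoff type 0 cannot gain at all. By Lemma 1 there is a plan $P$ with $\Gamma(P,f)>0$ for all selections, under which each step leaves the payoff type unchanged or lowers it by one.

We construct a selection with $\Gamma(P,f)=0$. Given $t$, run independent Markov chains with matrices $P_1$ and $P_2$, starting from $t_1$ and $t_2$. Let $h_i^a\in\{0,1,\dots,\infty\}$ be the number of dates, including the initial one, at which agent $i$'s chain has payoff type $a$. If $\theta=\hat\theta(t)\in\{1,2\}^2$, let $f(t)$ be the distribution of $(\theta,\bar h)$, where $\bar h\in H$ ranks the four coordinates as $h$ does, including ties. Otherwise let $f(t)=o$. Utilities depend only on comparisons between coordinates, so we can evaluate them at $h$ itself.

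Profiles at which some payoff type is 0 contribute nothing to $\Gamma$. Fix $t$ with $\theta=\hat\theta(t)\in\{1,2\}^2$. Agent $i$'s truthful payoff is the expectation of $r_i(\theta,h)+e_i(\theta,h)$. By the Markov property, reporting $t_i'\sim P_i(t_i,\cdot)$ has the same effect as deleting the initial date from his path. This replaces $h$ by the vector $h'$ in which $h_i^{\theta_i}$ is lowered by one, where $\infty-1=\infty$, and the other coordinates are unchanged.

**Claim A.1.** *On every pair of paths, agent $i$'s payoff from this deviation is $r_i(\theta,h')+e_i(\theta,h)$.*

*Proof.* We have $e_i(\theta,h')=e_i(\theta,h)$, because $e_i(\theta,\cdot)$ does not depend on $h_i^{\theta_i}$. This proves the claim if the shortened path starts at payoff type $\theta_i$. Otherwise it starts at $\theta_i-1$ and never returns to $\theta_i$. Then the lowered coordinate is 0 while $h_j^{\theta_j}\ge1$, so $r_i(\theta,h')=0$. By the table, the payoff is $e_i(\theta,h')$ if $\theta_i=2$, and it is $0=e_i(\theta,h')$ if $\theta_i=1$. ∎

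Agent $i$'s gain is therefore $r_i(\theta,h')-r_i(\theta,h)$. It is zero unless $h_1^{\theta_1}=h_2^{\theta_2}<\infty$. In that event it is $+1$ for the heavy agent and $-1$ for the light agent. The two gains sum to zero on every pair of paths, so $\Gamma(P,f)=0$, a contradiction.

For $n>2$, add agents who have one payoff type and constant utility. They have no profitable misreports, and both parts of the proof are unchanged. ∎

## Appendix B. Proof of Theorem 2

Write $pP_i$ for the distribution of $(t_i',t_{-i})$, and $p_{-j}$ for the marginal of $p$ on $T_{-j}$.

**Claim B.1.** *If $F$ is not CP-implementable, there are a common prior type space and a plan $P$ such that $\Gamma(P,f)>0$ for all selections, $p_iP_i=p_i$ for all $i$, and:*

- *(a) with unrestricted transfers, $p=\bigotimes_ip_i$;*
- *(b) with balanced transfers, $pP_1=\dots=pP_n$, and $p_{-j}=\bigotimes_{i\ne j}p_i$ for all $j$.*

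*Proof.* Take a type space and a plan as in Lemma 1. The coefficient of $\tau_i(t)$ in $\Gamma$ is $(pP_i)(t)-p(t)$, and $\Gamma$ is bounded below. With unrestricted transfers this forces $pP_i=p$ for all $i$. With balanced transfers it forces $pP_i=pP_j$ for all $i,j$. Summing the latter equation over $t_j$ gives $p_{-j}P_i=p_{-j}$ for $i\ne j$. In both cases $p_iP_i=p_i$.

Because $p_i$ has full support, $P_i$ has no transient states, and $T_i$ splits into closed irreducible classes. Call a product $C=\prod_iC_i$ of such classes a block. No deviation leaves its block, so $\Gamma$ is a sum of terms, one for each block, each depending only on the values of $f$ on that block. Hence some block's term is positive for all selections. This block has $p(C)>0$. Restrict $P$ to $C$ and condition $p$ on $C$. The equations above continue to hold, and each $P_i$ is now irreducible.

Suppose that a distribution on a product of some of the $C_i$ is invariant under each of the corresponding $P_i$. Then, for fixed values of the other coordinates, it is proportional in $t_i$ to the unique stationary distribution of $P_i$. It is therefore the product of the stationary distributions. Apply this to $p$ in case (a), and to each $p_{-j}$ in case (b). Stationary distributions of irreducible chains have full support, so $C$ is a common prior type space. ∎

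Necessity in both parts of the theorem is immediate. Sufficiency in part (2) follows from the claim and Lemma 1. For part (1), the claim gives a type space with an independent prior on which $F$ is not implementable. If some $f$ implemented $F$ for the induced independent prior over payoff types, then $f\circ\hat\theta$ would implement $F$ on that type space, a contradiction. ∎

## Appendix C. Proof of Theorem 3

For $b\in\Theta_i$ define
$$g_i(b|\theta)=v_i(\xi(b,\theta_{-i}),\theta)-v_i(\xi(\theta),\theta).$$
We use a standard fact about finite weighted digraphs. There is a function $Z$ on the nodes with $Z(\text{tail})-Z(\text{head})\ge\text{weight}$ for every arc if and only if no cycle has positive weight.

### Sufficiency

Assume that $\xi$ is CP-implementable.

**Claim C.1.** *There are functions $\sigma_i:\Theta\to\mathbb R$ with $\sigma_i(\theta)-\sigma_i(b,\theta_{-i})\ge g_i(b|\theta)$ for all $i,\theta,b$.*

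*Proof.* For each $i$ and $\theta_{-i}$, take the type space in which $\theta_{-i}$ is commonly known and $\theta_i$ is uniformly distributed. Use agent $i$'s transfers on that type space. ∎

If $m_j=1$, give every $i\ne j$ the transfer $\sigma_i$ and let agent $j$ balance the budget. This implements $\xi$ ex post and proves case (2).

Let $n=2$. Form a digraph on $\Theta$ with arcs $\theta\to(b,\theta_2)$ of weight $g_1(b|\theta)$ and arcs $(\theta_1,b)\to\theta$ of weight $g_2(b|\theta)$. A function $Z$ as above gives ex post transfers $\tau_1=Z=-\tau_2$. After inserting loops, which have weight zero, any cycle consists of steps $(a_k,b_k)\to(a_{k+1},b_k)\to(a_{k+1},b_{k+1})$ for $k\in\mathbb Z_K$.

Let $T_1=T_2=\mathbb Z_K$, with payoff types $a_k$ and $b_k$ and a prior that is uniform on the diagonal. Add the constraints that agent 1's type $k$ not report $k+1$, and that agent 2's type $k+1$ not report $k$. The transfers cancel, so the cycle's weight is at most zero. This proves case (1).

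For case (3) we may now assume that $n\ge3$ and $\Theta_j=\{0,1\}$ for $j\ge2$. Write $y$ for $\theta_{-1}$, write $y^j$ for $y$ with coordinate $j$ switched, and let $\chi(y)=(-1)^{\sum_jy_j}$. For $a,b\in\Theta_1$ and $\epsilon=\pm1$, put
$$B^\epsilon(b|a)=\sum_{\chi(y)=\epsilon}g_1(b|a,y),\qquad A^\epsilon(a)=\sum_{\chi(y)=\epsilon}\ \sum_{j\ge2}g_j(1-y_j|a,y).$$

**Claim C.2.** *There are numbers $Z^\epsilon(a)$ such that, for all $a,b,\epsilon$,*
$$Z^\epsilon(a)-Z^\epsilon(b)\ge B^\epsilon(b|a),\qquad Z^{-\epsilon}(a)-Z^\epsilon(a)\ge A^\epsilon(a).$$

*Proof.* Take arcs $(a,\epsilon)\to(b,\epsilon)$ of weight $B^\epsilon(b|a)$ and arcs $(a,-\epsilon)\to(a,\epsilon)$ of weight $A^\epsilon(a)$. After inserting loops, the weight of any cycle has the form
$$\sum_{k\in\mathbb Z_K}B^{\epsilon_k}(a_{k+1}|a_k)+\sum_{k:\ \epsilon_k\ne\epsilon_{k-1}}A^{\epsilon_k}(a_k).\tag{2}$$
If all $\epsilon_k$ are equal, (2) is at most zero by Claim C.1. Otherwise let $\kappa_k\ge0$ be the least integer with $\epsilon_{k+\kappa_k+1}\ne\epsilon_k$. For $0<\delta<1/K$ define
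$$\zeta_k=\epsilon_k(1-\delta\kappa_k),\qquad\rho_k=\frac{\zeta_k-\zeta_{k-1}}{2\zeta_k},\qquad\mu(k,y)=\frac{1+\zeta_k\chi(y)}2.$$
If $\epsilon_k=\epsilon_{k-1}$, then $\kappa_{k-1}=\kappa_k+1$, so $\rho_k>0$ and $\rho_k\to0$ as $\delta\to0$. If $\epsilon_k\ne\epsilon_{k-1}$, then $\kappa_{k-1}=0$, so $\rho_k>0$ and $\rho_k\to1$.

Let $T_1=\mathbb Z_K$ with payoff types $a_k$, let $T_j=\Theta_j$ for $j\ge2$, and let the prior be proportional to $\rho_k\mu(k,y)$. Every type has positive probability because $n\ge3$. Add the constraints that agent 1's type $k$ not report $k+1$, scaled so that profile $(k,y)$ has weight $\mu(k,y)$. Add also the constraints that agents $j\ge2$ not switch their reports, scaled so that $(k,y)$ has weight $\rho_k\mu(k,y)$.

The coefficient of $\tau_1(k,y)$ in this sum is $\mu(k,y)-\mu(k-1,y)$, and that of $\tau_j(k,y)$ is $\rho_k(\mu(k,y)-\mu(k,y^j))$. Both equal $\rho_k\zeta_k\chi(y)$. So the transfers cancel, and
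$$\sum_{k,y}\mu(k,y)\Big[g_1(a_{k+1}|a_k,y)+\rho_k\sum_{j\ge2}g_j(1-y_j|a_k,y)\Big]\le0.$$
As $\delta\to0$, the left side tends to (2). ∎

**Claim C.3.** *Suppose that $\sum_{\chi(y)=\epsilon}z(y)=Z^\epsilon(a)$ for both values of $\epsilon$. Then there are transfers $\tau_j(y)$, $j\ge2$, that sum to $-z(y)$ and are ex post incentive compatible for these agents when $\theta_1=a$.*

*Proof.* Incentive compatibility says that, for each $j$ and each $y$ with $\chi(y)=1$,
$$g_j(1-y_j|a,y)\le\tau_j(y)-\tau_j(y^j)\le-g_j(y_j|a,y^j).$$
These intervals are non-empty by Claim C.1, and the differences can be chosen independently. The sum of the differences is $\sum_y\chi(y)\sum_j\tau_j(y)$, and it can take any value in $[A^{+1}(a),-A^{-1}(a)]$. By Claim C.2 we can make it equal to $Z^{-1}(a)-Z^{+1}(a)$.

Then $R=-z-\sum_j\tau_j$ is orthogonal to $\chi$. Every character of the cube other than $\chi$ is independent of at least one coordinate. Hence $R=\sum_j\eta_j$, with $\eta_j$ independent of $y_j$. Replace $\tau_j$ by $\tau_j+\eta_j$. ∎

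Choose $M$ such that $\sum_{\chi(y)=\epsilon}(\sigma_1(a,y)+M)\ge Z^\epsilon(a)$ for all $a$ and $\epsilon$. Let $\mathcal Z(a)$ be the set of vectors $z$ that satisfy the hypothesis of Claim C.3 and $z\le\sigma_1(a,\cdot)+M$. This set is non-empty and compact.

**Claim C.4.** *For all $a,b$ and $z'\in\mathcal Z(b)$ there is $z\in\mathcal Z(a)$ with $z(y)\ge z'(y)+g_1(b|a,y)$ for all $y$.*

*Proof.* The vector $z'+g_1(b|a,\cdot)$ is at most $\sigma_1(a,\cdot)+M$ by Claim C.1. Its sum over $\{y:\chi(y)=\epsilon\}$ is at most $Z^\epsilon(a)$ by Claim C.2. Raise its coordinates, respecting the upper bounds, until both sums are exact. The choice of $M$ makes this possible. ∎

Now take any type space. A type $t_1$ with payoff type $a$ is assigned a vector $z\in\mathcal Z(a)$ that maximizes his expected transfer. If the others' reports have payoff types $y$, the decision is $\xi(a,y)$, agent 1 receives $z(y)$, and the others receive the transfers of Claim C.3. The budget is balanced, and truth-telling is optimal for agents $j\ge2$.

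By Claim C.4, whatever agent 1 obtains by misreporting is matched or exceeded, at every $y$, by reporting $a$ with some vector in $\mathcal Z(a)$. So truth-telling is optimal for him too. This proves case (3).

### Necessity

We study a family of environments that also serves for Theorem 4. Let $n\ge3$, $\Theta_1=\Theta_2=\mathbb Z_L$, and $\Theta_j=\{0,1\}$ for $j\ge3$. From here on $\chi=(-1)^{\theta_3+\dots+\theta_n}$ and $d=\theta_1-\theta_2\in\mathbb Z_L$. Suppose that
$$g_i(b|\theta)=\sigma_i(\theta)-\sigma_i(b,\theta_{-i})-c_i(b|\theta),\tag{3}$$
where $c_i\ge0$ and $c_i(\theta_i|\theta)=0$. Put $S=\sum_i\sigma_i$. If a plan satisfies $pP_i=q$ for all $i$, balanced transfers drop out of $\Gamma$, and
$$\Gamma=E_pS-E_qS-\sum_iE\,c_i(\theta_i'|\theta),\tag{4}$$
where $\theta=\hat\theta(t)$ and $\theta_i'=\hat\theta_i(t_i')$.

Assume that $S(\theta)=\mathbf 1\{\chi=1\}\varphi(d)$ for some function $\varphi$, and let $V=\sum_d(\varphi(d)-\varphi(d+1))^+$.

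**Claim C.5.** *Suppose that $V\le L$ and that, for $k=1,\dots,L-1$,*
$$c_1(\theta_1+k|\theta)\ge k\mathbf 1\{\chi=1\},\qquad c_2(\theta_2+k|\theta)\ge k\mathbf 1\{\chi=-1\}.$$
*Then $\xi$ is CP-implementable.*

*Proof.* If not, take $p$ and $P$ from Claim B.1(b), so that (4) is positive. For $i=1,2$, write $\theta_i'=\theta_i+k_i$ with $0\le k_i<L$, and let $\nu_i=Ek_i$. View the deviation as crossing $k_i$ consecutive edges $(a,a+1)$ of the cycle $\mathbb Z_L$. Because $\theta_i$ and $\theta_i'$ have the same distribution, each node is entered and left with equal probability. So every edge is crossed with the same probability, which is $\nu_i/L$.

Since $n\ge3$, the pair $(t_1,t_1')$ is independent of $t_2$. Therefore
$$E_pS-E_qS=E[S(\theta)-S(\theta_1',\theta_{-1})]\le E\!\!\sum_{(a,a+1)\text{ crossed}}\!\!\big(\varphi(a-\theta_2)-\varphi(a+1-\theta_2)\big)^+=\frac{\nu_1V}L.$$
The total ascent of $\varphi$ around the cycle equals its total descent, so the same argument for agent 2 gives the bound $\nu_2V/L$. Hence $E_pS-E_qS\le\min\{\nu_1,\nu_2\}$.

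Each of $(t_1,t_1')$ and $(t_2,t_2')$ is independent of $(t_3,\dots,t_n)$, again by Claim B.1(b). Therefore
$$Ec_1+Ec_2\ge\nu_1\Pr(\chi=1)+\nu_2\Pr(\chi=-1)\ge\min\{\nu_1,\nu_2\}.$$
So (4) is at most zero, a contradiction. ∎

Fix $\ell\in\{1,\dots,L-1\}$, represent $d$ in $\{0,\dots,L-1\}$, and define
$$\begin{aligned}D_1&=\{\chi=1,\ 0\le d<\ell\}\cup\{\chi=-1,\ d\ge\ell\},\\ D_2&=\{\chi=-1,\ 0<d\le\ell\}\cup\{\chi=1,\ d=0\text{ or }d>\ell\},\\ D_j&=\{\chi=1,\ d=0\}\cup\{\chi=-1,\ d=\ell\}\qquad(j\ge3).\end{aligned}$$
Each pair of values of $\chi$ and $d$ occurs at $N=2^{n-3}L$ profiles. For $j\ge3$, addition in $\Theta_j$ is modulo 2.

**Claim C.6.** *If $\xi$ is robustly implementable, then*
$$N\big(\varphi(0)-\varphi(\ell)\big)\le\sum_i\sum_{\theta\in D_i}c_i(\theta_i+1|\theta).\tag{5}$$

*Proof.* Let $T_i=\Theta_i$, and give type $\theta_i$ the uniform belief on the non-empty set $\{\theta_{-i}:\theta\in D_i\}$. Add the constraints that $\theta_i$ not report $\theta_i+1$, scaled so that each profile in $D_i$ has weight one. For every agent $i$,
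$$\mathbf 1_{D_i}(\theta)-\mathbf 1_{D_i}(\theta_i-1,\theta_{-i})=\chi\cdot\big(\mathbf 1\{d=0\}-\mathbf 1\{d=\ell\}\big).$$
The right side does not depend on $i$, so the transfers cancel and $\sum_i\sum_{\theta\in D_i}g_i(\theta_i+1|\theta)\le0$. Substitute (3). By the same identity, the terms $\sigma_i$ add up to $N(\varphi(0)-\varphi(\ell))$. ∎

Now take $L=3$, $\ell=1$, $\varphi(0)=3$ and $\varphi(1)=\varphi(2)=0$. Let $\sigma_1=S$, and $\sigma_i=0$ for $i\ge2$. Let $c_1$ and $c_2$ equal the lower bounds in Claim C.5, and let $c_j=0$ for $j\ge3$. Define $g_i$ by (3). These gains arise with private values if we set $X=\Theta$, $\xi(\theta)=\theta$ and $v_i(x,\theta_i)=g_i(x_i|\theta_i,x_{-i})$.

Here $V=3$, so $\xi$ is CP-implementable by Claim C.5. Inequality (5) reads $3N\le2N$, so $\xi$ is not robustly implementable.

If conditions (1)–(3) of the theorem all fail, then after relabeling $n\ge3$, $m_1,m_2\ge3$, and $m_j\ge2$ for all $j$. We reach these sizes by adding copies of payoff types that $v$ and $\xi$ treat like the originals. This changes neither property. ∎

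## Appendix D. Proof of Theorem 4

We use the family from Appendix C, with $\ell=8n$ and $L=n\ell^2$. Let $|d|$ be the distance from $d$ to 0 on the cycle, and define
$$\psi(d)=\tfrac12\big((\ell-|d|)^+\big)^2,\qquad W(\theta)=\mathbf 1\{\chi=1\}\,\psi(\theta_1-\theta_2).$$
Then $0\le\psi\le\ell^2/2$, $|\psi(d+1)-\psi(d)|\le\ell$, and $\psi(d-1)+\psi(d+1)-2\psi(d)\le1$. Define
$$\begin{aligned}c_1(\theta_1+1|\theta)&=\mathbf 1\{\chi=1\}+1/L,\\ c_2(\theta_2+1|\theta)&=\mathbf 1\{\chi=-1\}+1/L,\\ c_i(\theta_i+k|\theta)&=L&&(i=1,2;\ 2\le k<L),\\ c_j(1-\theta_j|\theta)&=W(\theta)+2\ell&&(j\ge3).\end{aligned}$$
Let $X=\Theta$, $\xi(\theta)=\theta$, and
$$v_i(x,\theta_i)=W(\theta_i,x_{-i})-\tfrac{n-1}nW(x)-c_i(x_i|\theta_i,x_{-i}).$$
Then (3) holds with $\sigma_i=\frac{n-1}nW$, so $\varphi=(n-1)\psi$.

We have $V=(n-1)\ell^2/2\le L$, so $\xi$ is CP-implementable by Claim C.5. After division by $N$, inequality (5) reads
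$$(n-1)\ell^2/2\le2(\ell+1)+(n-2)(\ell^2/2+4\ell).$$
This simplifies to $\ell^2/2\le4n\ell-6\ell+2$, which is false because $\ell^2/2=4n\ell$. So $\xi$ is not robustly implementable.

**Claim D.1.** *The decision $x=\theta$ is the unique maximizer of $\sum_iv_i(x,\theta_i)$.*

*Proof.* Let $J=\{i:x_i\ne\theta_i\}$. Total utility is $W(x)+\sum_{i\in J}\delta_i$, where
$$\delta_i=W(\theta_i,x_{-i})-W(x)-c_i(x_i|\theta_i,x_{-i}).$$
At $x=\theta$ it equals $W(\theta)\ge0$. For $j\in J$ with $j\ge3$ we have $\delta_j=-W(x)-2\ell$. For $i\in J\cap\{1,2\}$ we have $\delta_i<\ell$, and also $\delta_i\le\ell^2/2-L$ unless $x_i=\theta_i+1$. There are four cases with $J\ne\emptyset$.

- If $J$ contains some $j\ge3$, total utility is less than $W(x)+2\ell-W(x)-2\ell=0$.
- If $J\subseteq\{1,2\}$ and $x_i\ne\theta_i+1$ for some $i\in J$, it is at most $\ell^2+\ell-L<0$.
- If $J=\{i\}\subset\{1,2\}$ and $x_i=\theta_i+1$, it is $W(\theta)-c_i(x_i|\theta)<W(\theta)$.
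- If $J=\{1,2\}$ and $x_i=\theta_i+1$ for both agents, then $W(x)=W(\theta)$, and
$$\delta_1+\delta_2=\mathbf 1\{\chi=1\}\big(\psi(d-1)+\psi(d+1)-2\psi(d)\big)-1-2/L<0.$$

In each case total utility is below $W(\theta)$. ∎

## Appendix E. Proof of Theorem 5

Suppose that $\xi$ is CP-implementable and that $|v_i|\le\bar v$ for all $i$. Apply the proof of Claim C.1 to finite subsets of $\Theta_i$. It shows that, for fixed $\theta_{-i}$, the gains $g_i$ have a non-positive sum around every finite cycle of payoff types. By Rochet's theorem [16], this condition on an arbitrary set of types is equivalent to the existence of incentive compatible transfers. So functions $\sigma_i$ as in Claim C.1 exist.

Normalize $\sigma_i$ to vanish at one fixed payoff type of agent $i$, for every $\theta_{-i}$. The incentive constraints to and from that type give $|\sigma_i|\le2\bar v$. Define $c_i\ge0$ by (3), and let $S=\sum_i\sigma_i$.

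**Claim E.1.** *For all $a,b\in\Theta$, the alternating sum $\Delta=\sum_{J\subseteq\{1,\dots,n\}}(-1)^{|J|}S(b_J,a_{-J})$ is zero.*

*Proof.* Fix an integer $K\ge1$ and an even integer $L>2K$. Let $T_i=\mathbb Z_L$. As $t_i$ goes once around the cycle from 0, its payoff type stays at $a_i$ for $L/2-K$ steps and moves to $b_i$ in $K$ equal steps. It then stays at $b_i$ for $L/2-K$ steps and returns to $a_i$ in $K$ equal steps.

Fix $i$ and $\theta_{-i}$. Let $\theta^k$ be the profile in which agent $i$ has payoff type $a_i+\frac kK(b_i-a_i)$, and put $\beta_k=v_i(\xi(\theta^k),\theta^K)-v_i(\xi(\theta^k),\theta^0)$. Since $v_i$ is affine in $\theta_i$,
$$c_i(\theta_i^{k+1}|\theta^k)+c_i(\theta_i^k|\theta^{k+1})=(\beta_{k+1}-\beta_k)/K.$$
Summing over $k$, the total of $c_i$ along one circuit of $T_i$ is at most $4\bar v/K$.

Let $\omega=\exp(2\pi\sqrt{-1}/L)$. For a complex number $\gamma$ of modulus one, take the prior
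$$p(t)=L^{-n}\big(1+\operatorname{Re}(\gamma\,\omega^{t_1+\dots+t_n})\big).$$
Its marginals are uniform, and $p\le2L^{-n}$. Let $P_i$ send $t_i$ to $t_i+1$. Then $pP_i$ does not depend on $i$, so (4) applies. Implementability makes (4) non-positive, and hence
$$\operatorname{Re}\big(\gamma(1-\omega^{-1})\hat S\big)\le\frac{8n\bar v}{KL},\qquad\text{where }\hat S=L^{-n}\sum_t\omega^{t_1+\dots+t_n}S(\hat\theta(t)).$$
Maximizing over $\gamma$ gives $L|1-\omega^{-1}|\,|\hat S|\le8n\bar v/K$.

Let $L\to\infty$ with $K$ fixed. Then $L|1-\omega^{-1}|\to2\pi$. The function $S$ is bounded, and the fraction of types strictly between $a_i$ and $b_i$ tends to zero. The integrals of $\exp(2\pi\sqrt{-1}\,s)$ over $[0,\frac12]$ and $[\frac12,1]$ are $\pm\sqrt{-1}/\pi$. Hence $|\hat S|\to\pi^{-n}|\Delta|$, and $2\pi^{1-n}|\Delta|\le8n\bar v/K$. Since $K$ is arbitrary, $\Delta=0$. ∎

Fix $a$, and solve the equation $\Delta=0$ for $S(b)$. Each of the other terms is independent of at least one coordinate of $b$. So $S(\theta)=\sum_i\eta_i(\theta_{-i})$ for some functions $\eta_i$. The transfers $\tau_i=\sigma_i-\eta_i$ are balanced and ex post incentive compatible. The converse is immediate. ∎
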